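\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{\textsc{Dessins d'enfants, Milnor lattices and fields of definition of topological types of singularities}}
\author{Claude}
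\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be an irrational algebraic number. We construct an isolated surface singularity in $\C^3$, defined over $\Q(\alpha)$, such that any field of definition of any germ with the same embedded topological type contains $\alpha$ or $\bar\alpha$. In particular not every embedded topological type has a representative over $\Q(i)$, and the field $\Qb$ in Rond's algebraicity theorem cannot be replaced by any smaller field. We also get that every element of $\Gal(\Qb/\Q)$ other than the identity and complex conjugation changes the topological type of some isolated surface singularity. The proofs rest on a definite sublattice of the Milnor lattice. Up to scaling it is the transcendental lattice of an extremal elliptic surface, and for a large class of such surfaces we recover the dessin d'enfant from it.
\end{abstract}

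\section{Introduction}

Let $\VV$ and $\VV'$ be germs of complex analytic sets at the origin of $\C^n$. They have the same \emph{topological type} if some homeomorphism of $(\C^n,0)$ carries $\VV$ to $\VV'$. We say that $\VV$ is \emph{defined over} a subfield $K$ of $\C$ if it is the zero set of convergent power series with coefficients in $K$. The topological type of a function germ $f$ will mean that of its zero set $V(f)$.

T.~Mostowski \cite{Mo} proved that every topological type contains an algebraic germ, and G.~Rond \cite{Ro} showed that this germ can be defined over $\Qb$. It is then natural to ask how much of $\Qb$ is needed. For plane curves $\Q$ suffices, because their types are classified by Puiseux exponents and intersection numbers. In higher dimension B.~Teissier \cite{Te90} gave an equisingularity class with no rational member, but equisingularity is finer than topological equivalence. Whether every complex analytic germ is homeomorphic to one defined over $\Q(i)$ is stated as an open problem by A.~Parusi\'nski \cite[Question 3.5]{Pa}. We understand homeomorphisms to be ambient, as in the theorems of Mostowski and Rond, and we do not consider the version in which the embedding is forgotten.

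A related problem concerns Galois conjugation. Since J.-P.~Serre \cite{Se} one knows that conjugate projective varieties need not be homeomorphic. By the work of Bauer, Catanese and Grunewald \cite{BCG} and of Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}, this happens for every element of $\Gal(\Qb/\Q)$ other than the identity and complex conjugation; see \cite{LP} for plane projective curves. In the local setting, Artal Bartolo, Luengo and Melle Hern\'andez \cite[Problem 3.8]{ALM} asked whether conjugate superisolated singularities have the same topological type. The fundamental group, on which the global results rely, does not help here: the local complement of an isolated surface singularity in $\C^3$ always has group $\Z$.

In this paper we show that a topological type can encode an arbitrary algebraic number. Our main result is the following.

\begin{ithm}\label{main}
One can attach to every $\alpha\in\Qb\setminus\Q$ a polynomial $f_\alpha\in\Q(\alpha)[x,u,v]$ with an isolated singularity at the origin, in such a way that $f_\alpha^\sigma=f_{\sigma(\alpha)}$ for all $\sigma\in\Gal(\Qb/\Q)$ and the following holds.
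\begin{enumerate}[(i)]
\item If a germ in $(\C^3,0)$ has the topological type of $f_\alpha$ and is defined over $K\subseteq\C$, then $K$ contains $\alpha$ or $\bar\alpha$.
\item If $\alpha'$ is a conjugate of $\alpha$, then $f_{\alpha'}$ and $f_\alpha$ have the same topological type if and only if $\alpha'\in\{\alpha,\bar\alpha\}$.
\end{enumerate}
\end{ithm}

The ambiguity between $\alpha$ and $\bar\alpha$ is unavoidable, since complex conjugation is a homeomorphism of $\C^3$. Assertion (i) gives a negative answer to the question on $\Q(i)$, and shows that Rond's theorem is optimal.

\begin{ithm}\label{fields}
Let $K$ be a subfield of $\C$. Every isolated surface singularity in $\C^3$ has the topological type of a germ defined over $K$ if and only if $K$ contains $\Qb$.
\end{ithm}

Assertion (ii) says that the topological types of the conjugates of $f_\alpha$ correspond bijectively to the archimedean places of $\Q(\alpha)$. It yields the local analogue of the results of \cite{BCG,GJ}.

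\begin{ithm}\label{faithful}
Let $\sigma\in\Gal(\Qb/\Q)$ be different from the identity and from complex conjugation. There exists $f\in\Qb[x,u,v]$, with an isolated singularity at the origin, such that $f$ and $f^\sigma$ have different topological types.
\end{ithm}

Let us describe the singularities involved. Let $k\ge2$, put $d=6k$, and give $x,u,v$ the weights $2k,1,1$. Consider a polynomial
$$F=(x-a_1)(x-a_2)(x-a_3)\enspace,$$
where the $a_i\in\C[u,v]$ are forms of degree $2k$ whose three differences are pairwise coprime. The zeros of these differences in $\PP^1$ will be called \emph{cusps}. The \emph{width} $w_c$ of a cusp $c$ is twice its multiplicity, so $\sum w_c=12k$. We always choose coordinates such that $v\neq0$ at the cusps.

We call $F$ \emph{extremal} if it has exactly $2k+2$ cusps. By the Riemann--Hurwitz formula, this means that $(a_3-a_1)/(a_2-a_1)$ is a Belyi map, \textit{i.e.}\ is unramified outside $\{0,1,\infty\}$. We then set
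$$J_F=\lambda\Big(\frac{a_3-a_1}{a_2-a_1}\Big)\ ,\quad\textrm{where}\quad\lambda(t)=\frac{4(t^2-t+1)^3}{27\,t^2(t-1)^2}\enspace.$$
The dessin $\Gamma_F=J_F^{-1}([0,1])$ is a trivalent graph on the sphere. Its vertices are the $4k$ zeros of $J_F$, and each of its faces contains one cusp. We write $J\sim J'$ if two rational functions differ by an automorphism of the source. Our singularities have the form $F+v^{d+1}$ with $F$ extremal; they are weighted L\^e--Yomdin singularities in the sense of \cite{AFLM}.

The proof is organised as follows. In Section \ref{reduction} we use the geometric genus to show that \emph{any} germ with the topological type of $F+v^{d+1}$ has an equation whose initial form is extremal. In Section \ref{lattices} we compute the $(-1)$-eigenlattice of the monodromy in terms of $\Gamma_F$, by comparing it with the transcendental lattice of the elliptic surface $y^2=F$. In Section \ref{torelli} we prove that this lattice determines $\Gamma_F$ when the edges of the graph carry long chains of bigons. In Section \ref{explicit} we encode $\alpha$ in such a graph and prove the three theorems.

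The idea of separating conjugate objects by definite transcendental lattices is due to I.~Shimada \cite{Sh}, who applied it to plane sextics. A.~Degtyarev \cite{De} gave an algorithm computing the transcendental lattice of an extremal elliptic surface from its dessin. He hoped to distinguish large families of surfaces in this way, but found the lattice to be constant on each of his families. Proposition \ref{T} is a closed form of that computation for the surfaces we need, and Theorem \ref{thm:torelli} exhibits the opposite behaviour.

\section{Reduction to extremal polynomials}\label{reduction}

Let $g$ be a function germ on $(\C^3,0)$ with an isolated singularity. Let $M_g$ be its Milnor fibre, $\mu(g)$ its Milnor number and $h$ its monodromy. Homology has integer coefficients unless otherwise stated. We put
$$\Lambda(g)=\ker\big(h+1:H_2(M_g)\to H_2(M_g)\big)$$
and endow this group with the intersection form. The aim of this section is the following result, which is proved in \S\ref{redproof}.

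\begin{theorem}\label{thm:reduction}
Let $F$ be extremal and let $\VV\subset(\C^3,0)$ have the topological type of $F+v^{d+1}$. There is an extremal polynomial $F'$, with the same $k$ and the same widths as $F$, such that:
\begin{enumerate}[(i)]
\item $\Lambda(F'+v^{d+1})$ and $\Lambda(F+v^{d+1})$ are isometric up to sign;
\item if $\VV$ is defined over $K$, then $J_{F'}^\sigma\sim J_{F'}$ for all $\sigma\in\Aut(\C/K)$.
\end{enumerate}
\end{theorem}

\subsection{Milnor lattices and Milnor numbers}

\begin{lemma}\label{invariance}
The number $\mu(g)$ and, up to the sign of its form, the lattice $\Lambda(g)$ depend only on the topological type of $g$.
\end{lemma}
\begin{proof}
By a theorem of Saeki \cite{Sa}, the topological type determines the pair $(S^5,S^5\cap V(g))$ up to homeomorphism. The universal cover of $S^5\setminus V(g)$ is $\tilde E=\mathrm{int}(M_g)\times\R$, and a generator $t$ of the deck group acts on $H_2(\tilde E)=H_2(M_g)$ as $h^{\pm1}$. This recovers $\mu(g)$ and the group $\Lambda(g)$.

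Let $y$ be a cycle with class in $\Lambda(g)$, and choose a chain $b$ with $\partial b=t^2y-y$. Then $\sum_{n\in\Z}t^{2n}b$ is a locally finite cycle. Its class does not depend on the choices, because $H_3(\tilde E)=0$. Its intersection number with a class $y'$ is $y\cdot y'$, up to a sign depending only on $t$ and on the orientation of $\tilde E$.
\end{proof}

Let $F$ be extremal and put $p(x',u')=F(x',u',1)$. The polynomial $F(x,u,0)$ is weighted homogeneous with an isolated singularity of Milnor number $m=2(d-1)$. Hence $p$ has $m$ critical points, counted with multiplicity. Those with $p=0$ are the points $P_c$ of type $A_{w_c-1}$ above the cusps, and their total multiplicity is $\sum(w_c-1)=10k-2$. The formula in the next lemma is a special case of that of \cite{AFLM}.

\begin{lemma}\label{mu}
Put $\mu_k=2(d-1)^2+10k-2$. Then $F+v^{d+1}$ has an isolated singularity with Milnor number $\mu_k$. If all monomials of $G\in\C\{x,u,v\}$ have weight $>d$ and $\mu(F+G)=\mu_k$, then $\Lambda(F+G)\cong\Lambda(F+v^{d+1})$.
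\end{lemma}
\begin{proof}
Let $g=F+G$, with $G$ any series of weight $>d$. We have
$$g(v^{2k}x',vu',v)=v^dp_v(x',u')\ ,\quad p_v=p+v\gamma+O(v^2)\enspace,$$
for a polynomial $\gamma(x',u')$. The germ $g(x,u,0)$ has Milnor number $m$. So, for small $v\ne0$, the critical points of $g(\cdot,\cdot,v)$ near the origin correspond to the $m$ critical points of $p_v$ near those of $p$.

By Teissier's lemma \cite[II.1.2]{Te73}, $\mu(g)+m$ is the colength of $(g,g_x,g_u)$, which is the order in $v$ of the product of these $m$ critical values of $g(\cdot,\cdot,v)$. Along a branch of critical points tending to $P_c$, the critical value of $p_v$ tends to $0$ and its derivative in $v$ tends to $\gamma(P_c)$. Thus it has order at least $1$, with equality exactly when $\gamma(P_c)\ne0$. The other critical values of $p_v$ have order $0$. Therefore $\mu(g)\ge(d-1)m+10k-2=\mu_k$, with equality if and only if $\gamma(P_c)\neq0$ for all $c$.

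This holds for $G=v^{d+1}$, where $\gamma=1$. If it holds for $G$, then it holds for $(1-t)G+tv^{d+1}$ for all $t\in\C$ outside a finite set not containing $0$ or $1$. The Milnor lattice with its monodromy is locally constant in a $\mu$-constant family, in every dimension, since the Milnor fibration of a nearby member embeds in that of a given one as a fibre homotopy equivalence \cite{LR}. The result follows.
\end{proof}

\subsection{The minimal resolution}

\subsubsection{}\label{model}
Let $f=F+v^{d+1}$. Let $\Sigma=\{(x,u,v):(u,v)\ne0\}/\C^\times$ be the total space of $\OO_{\PP^1}(2k)$, and let $C\subset\Sigma$ be the curve $F=0$. It is the union of the three sections $x=a_i$.

The weighted blow-up of $V(f)$ is covered by the two charts
$$F(x',u',1)+v=0\quad\textrm{and}\quad F(x',1,v')+uv'^{\,d+1}=0\enspace.$$
It is smooth along its exceptional curve, which is a copy $Z=Z_1+Z_2+Z_3$ of $C$. A general linear form in $u,v$ vanishes to order one along $Z$, and its strict transform meets each $Z_i$ once. Thus the $Z_i$ are smooth rational curves with no point common to all three, and
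\begin{equation}\label{config}
Z_i\cdot Z_j=2k\quad(i\ne j)\ ,\qquad Z\cdot Z_i=-1\enspace.
\end{equation}
In particular $Z_i^2=-4k-1$, and the resolution is minimal.

\subsubsection{}
Now let $\OO$ be the local ring of any isolated hypersurface singularity whose minimal resolution $\tilde\VV$ has an exceptional curve $Z$ with these properties. Put
$$\FF_n=H^0(\tilde\VV,\OO_{\tilde\VV}(-nZ))\subseteq\OO\ ,\qquad L=\OO_Z(-Z)\enspace.$$
Then $\FF_n/\FF_{n+1}$ embeds in $H^0(Z,L^n)$, and $L$ has degree $1$ on each $Z_i$. A section vanishing on $Z_1$ vanishes on a divisor of degree $2k$ of $Z_2$. A section vanishing on $Z_1\cup Z_2$ vanishes on a divisor of degree $4k$ of $Z_3$. Writing $a_+=\max(a,0)$, we get
\begin{equation}\label{bound}
\dim\FF_n/\FF_{n+1}\le h^0(Z,L^n)\le r_n\enspace,
\end{equation}
where
$$r_n=(n+1)+(n+1-2k)_++(n+1-4k)_+\enspace.$$
Note that $r_n$ is the Hilbert function of $\C[x,u,v]/(F)$.

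By adjunction and \eqref{config}, a generator of the dualising module of $\OO$ has divisor $-(4k-1)Z$ on $\tilde\VV$. The geometric genus is the codimension of the $2$-forms regular on $\tilde\VV$ among those regular on $\tilde\VV\setminus Z$ (see \cite{La72}). Hence
\begin{equation}\label{pg}
p_g=\dim\OO/\FF_{4k-1}\le r_0+\dots+r_{4k-2}\enspace.
\end{equation}
Estimates of this kind are classical; what matters to us is the case of equality. It occurs for $V(f)$, since a form of weight $n$ lies in $\FF_n$, and lies in $\FF_{n+1}$ only if it is divisible by $F$. The converse also holds.

\begin{proposition}\label{rigid}
Assume that equality holds in \eqref{pg}. Then there is a polynomial $F'=\prod_{i=1}^3(x-a'_i)$, with $a'_i$ binary forms of degree $2k$, such that
$$\bigoplus_{n\ge0}H^0(Z,L^n)\cong\C[x,u,v]/(F')\quad\textrm{and}\quad\OO\cong\C\{x,u,v\}/(F'+G)\enspace,$$
where all monomials of $G$ have weight $>d$. The differences $a'_i-a'_j$ are pairwise coprime, and the multiplicities of their zeros are the local intersection numbers of $Z_i$ and $Z_j$.
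\end{proposition}
\begin{proof}
Both inequalities in \eqref{bound} are equalities for $n\le4k-2$, in particular for $n=1$ and $n=2k$. The space $H^0(Z,L)$ has dimension $2$ and restricts injectively to each $Z_i$. Choose $u,v\in\FF_1$ lifting a basis. They identify each $Z_i$ with $\PP^1$, and the sections of $L^n$ on $Z_i$ with binary forms of degree $n$.

As $r_{2k}=2k+2$, there is $x\in\FF_{2k}$ whose image in $H^0(Z,L^{2k})$ is not a form in $u,v$. Let $a'_i$ be its restriction to $Z_i$. The section $x-a'_i(u,v)$ is nonzero and vanishes on $Z_i$. It cannot vanish on a second component $Z_j$, for it would then vanish on the third. So $a'_j-a'_i$ is a nonzero form of degree $2k$ vanishing on the divisor $Z_i\cap Z_j$ of $Z_j$, which is therefore its divisor. The two divisors cut on $Z_j$ by the other components are disjoint, so the differences are pairwise coprime.

The subring of $\bigoplus H^0(Z,L^n)$ generated by $x,u,v$ is $\C[x,u,v]/(F')$, which has Hilbert function $r_n$. By \eqref{bound} it equals both $\bigoplus H^0(Z,L^n)$ and $\bigoplus\FF_n/\FF_{n+1}$. Hence $\FF_n=I_n+\FF_{n'}$ for all $n'\geq n$, where $I_n\subseteq\OO$ is generated by the monomials of weight $\ge n$.

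Let $\mm=\FF_1$ be the maximal ideal. The functions $u,v$ generate $\OO_{\tilde\VV}(-Z)$, so $\FF_{n'}$ is the integral closure of $(u,v)^{n'}$. It therefore lies in $(u,v)^n\subseteq I_n$ for $n'$ large, and $\FF_n=I_n$. For $n=1$ this says that $x,u,v$ generate $\mm$, so $\OO=\C\{x,u,v\}/(g)$ for some $g$. For $n=d+1$ it says that $g$ divides $F'+G$ for some $G$ of weight $>d$. The initial form of $g$ vanishes in $\bigoplus\FF_n/\FF_{n+1}$, hence is a multiple of $F'$. Thus $(F'+G)/g$ is a unit.
\end{proof}

\subsubsection{}\label{redproof}
It remains to check that the topological type controls the hypotheses of Proposition \ref{rigid}.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
The germ $\VV$ has pure dimension two, so it is a hypersurface. A hypersurface germ with the topological type of a smooth germ is smooth \cite{AC,Le}. Hence $\VV$ has an isolated singularity. Its link is homeomorphic to that of $f$, and its Milnor number is $\mu_k$ by Lemmas \ref{invariance} and \ref{mu}.

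Neumann \cite{Ne} proved that the link of a normal surface singularity determines the graph of the minimal good resolution. No orientation is needed unless the link is a lens space or a torus bundle. These cases are excluded here, since the first Betti number of the link is $b_1(Z)=2k>3$. Contracting the same $(-1)$-curves on both sides, we see that the minimal resolution of $\VV$ has the configuration of \S\ref{model}, with the same local intersection numbers.

Laufer's formula \cite{La77} reads $1+\mu=12p_g+K_{\tilde\VV}^2+\chi_{\mathrm{top}}(Z)$. So $\VV$ and $V(f)$ have the same $p_g$, and Proposition \ref{rigid} applies to $\VV$. It provides $F'$ with the same widths as $F$, hence extremal, and coordinates in which $\VV=V(F'+G)$. Lemmas \ref{invariance} and \ref{mu} now give (i).

Suppose that $\VV$ is defined over $K$ and let $\sigma\in\Aut(\C/K)$. The ideal of $\VV$ in the formal power series ring is the radical of an ideal generated over $K$. So $\sigma$ induces a semilinear automorphism of the completed local ring of $\VV$. This lifts to the minimal resolution, hence to $\bigoplus H^0(Z,L^n)$. The graded $\C$-algebras $\C[x,u,v]/(F'^{\sigma})$ and $\C[x,u,v]/(F')$ are therefore isomorphic. An isomorphism is linear in $u,v$ and sends $x$ to a nonzero multiple of $x$ plus a binary form. Thus $J_{F'}^\sigma\sim J_{F'}$.
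\end{proof}

\section{The lattices of an extremal polynomial}\label{lattices}

By a \emph{cubic map} we mean a connected trivalent graph $\Gamma$ on the sphere such that the three faces at each vertex are distinct. Let $S$ be its set of vertices and $(e_s)$ the orthonormal basis of $\Z^S$. A \emph{signing} of $\Gamma$ is a family of pairwise orthogonal vectors
$$\varphi_c=\sum_{s\in c}\pm e_s\enspace,$$
indexed by the faces $c$, where $s$ runs over the vertices of $c$. We set
$$T(\Gamma,\varphi)=\{z\in\Z^S\,:\,z\cdot\varphi_c=0\textrm{ for all }c\}\enspace.$$
For a lattice $T$, we denote by $T(n)$ the same group with the form multiplied by $n$. In this section we fix an extremal $F$ and prove the following result, by combining Propositions \ref{T}, \ref{homogeneous} and \ref{yomdin}.

\begin{theorem}\label{thm:lattice}
The dessin $\Gamma_F$ is a cubic map, and it has a signing $\varphi$ such that $\Lambda(F+v^{d+1})\cong T(\Gamma_F,\varphi)(12k)$.
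\end{theorem}

\subsection{The transcendental lattice}

\subsubsection{}
Let $W\to\PP^1$ be the Weierstrass surface $y^2=F$ and let $X$ be its minimal resolution. We recall some standard facts (see \cite{SS}). The singular fibres of $X$ lie over the cusps and have type $I_{w_c}$. The surface $X$ is simply connected, with $b_2=12k-2$ and $b_2^+=2k-1$. The zero section and the fibre components span a lattice of signature $(1,10k-1)$. Its orthogonal complement $T\subset H_2(X)$ is therefore positive definite of rank $2k-2$. As $H_2(X)$ is unimodular, the orthogonal projection $z\mapsto\bar z$ maps $H_2(X)$ onto the dual lattice $T^*$.

The set $\mathcal G=J_F^{-1}([-\infty,0])$ consists of three arcs from each vertex $s$ of $\Gamma_F$ to the cusps of the adjacent faces. Over $s$ the roots $a_1,a_2,a_3$ form an equilateral triangle. Over each arc the triangle stays nondegenerate until the cusp, where one side collapses, and the three arcs correspond to the three sides. The three cusps are thus zeros of three coprime forms, so $\Gamma_F$ is a cubic map. The face of $c$ has $w_c$ vertices.

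Let $D_s\subset\Sigma\setminus C$ be the union of the open triangle over $s$ and of the open segments $(a_i,a_j)$ over the points of the corresponding arcs. It is a properly embedded open disc with boundary on $C$. The inverse image of its closure in $W$ is a sphere, which we orient. Over each arc this sphere is swept out by a vanishing cycle. The three vanishing cycles over $s$ have sum zero, and any two of them form a basis of $H_1$ of the fibre.

\subsubsection{}
We lift these spheres to $X$. Let $c$ be a cusp of width $w$. Near its singular point over $c$, the surface $W$ has equation $\xi\eta=t^w$, where $t$ is a coordinate at $c$, and the vanishing cycle is $|\xi|=|\eta|$. The resolution has charts $(\xi_i,\eta_i)$, for $1\le i\le w$, in which
$$t=\xi_i\eta_i\ ,\qquad\xi=\xi_i^{\,i}\eta_i^{\,i-1}\enspace.$$
The axes $\xi_i=0$ and $\eta_i=0$ lie on the fibre components $N_i$ and $N_{i-1}$ respectively, where $N_0=N_w$ meets the zero section.

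Number the vertices of the face of $c$ from $1$ to $w$. For the $i$th vertex $s$, slide the vanishing cycle within the fibres near $c$ to the circle $|\xi|=|t|^{i-1/2}$, that is $|\xi_i|=|\eta_i|$. It now collapses to the origin of the $i$th chart. Doing so at all cusps, we get spheres $E_s\subset X$. They are pairwise disjoint, because their images in $\PP^1$ meet only at cusps, where they pass through different nodes. Along the circle, $\xi_i$ and $\eta_i$ turn once in opposite directions, so
\begin{equation}\label{EN}
E_s\cdot N_j=\varepsilon_{s,c}(\delta_{j,i}-\delta_{j,i-1})\qquad(1\le j\le w-1)
\end{equation}
for a sign $\varepsilon_{s,c}$. We put $\varphi_c=\sum_{s\in c}\varepsilon_{s,c}e_s$.

\begin{lemma}\label{generation}
The classes $\bar E_s$ generate $T^*$.
\end{lemma}
\begin{proof}
We show that $H_2(X)$ is generated by the $E_s$, the zero section and the fibre components. Let $z\in H_2(X)$. Subtracting a multiple of the section, we may assume that $z$ is orthogonal to a fibre. The complement of $\mathcal G$ is a union of open quadrilaterals, one for each edge of $\Gamma_F$, over which the fibration is trivial. Hence $z$ comes from the inverse image of a regular neighbourhood of $\mathcal G$.

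By the Mayer--Vietoris sequence, a class there is given, modulo fibre components, by an element $z_a$ of $H_1$ of the fibre for each arc $a$. The $z_a$ have sum zero at each vertex. At each cusp, their images $n_a$ in the group $H_1\cong\Z$ of the singular fibre have sum zero.

Two consecutive arcs $a,a'$ at a cusp $c$ are sides of a quadrilateral; let $c'$ be its other cusp. Carrying the vanishing cycle of $c'$ around the quadrilateral gives a torus which bounds in $X$. Adding this torus changes $(n_a,n_{a'})$ by $\pm(1,-1)$ and leaves the other integers unchanged. We may thus assume that all $n_a$ vanish. Each $z_a$ is then a multiple of the vanishing cycle of $a$, and the condition at the vertices shows that the family $(z_a)$ is that of a combination of the $E_s$.
\end{proof}

\begin{proposition}\label{T}
The family $\varphi$ is a signing of $\Gamma_F$, and $T\cong T(\Gamma_F,\varphi)$.
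\end{proposition}
\begin{proof}
Identify the rational span of $N_1,\dots,N_{w-1}$ with the sum-zero hyperplane of $\Q^w$ by $N_j=\nu_j-\nu_{j+1}$, where $\nu_i\cdot\nu_j=-\delta_{i,j}$. By \eqref{EN}, the component of $E_s$ in this space is $-\varepsilon_{s,c}(\nu_i-\frac1w\sum_j\nu_j)$. Its component in the plane spanned by the section and a fibre is a multiple of the fibre, which is isotropic. Therefore
$$\bar E_s\cdot\bar E_{s'}=E_s\cdot E_{s'}+\sum_{c\,\ni\,s,s'}\varepsilon_{s,c}\,\varepsilon_{s',c}\Big(\delta_{s,s'}-\frac1{w_c}\Big)\enspace.$$
So the Gram matrix of the $\bar E_s$ is $\Delta-\Pi$, where $\Delta$ is diagonal with integer entries $\Delta_{ss}=E_s^2+3$, and $\Pi=\sum_cw_c^{-1}\varphi_c\varphi_c^{\,\mathrm t}$ is positive semidefinite of trace $2k+2$.

By Lemma \ref{generation}, $\Delta-\Pi$ is positive semidefinite with kernel of dimension $4k-(2k-2)=2k+2$. In particular $\Delta_{ss}\ge\Pi_{ss}>0$, so $\Delta_{ss}\ge1$. The semidefinite matrix $\Delta^{-1/2}\Pi\Delta^{-1/2}$ has the eigenvalue $1$ with multiplicity $2k+2$, while its trace is $\sum\Pi_{ss}/\Delta_{ss}\le2k+2$. Hence $\Delta=1$, and $\Pi$ is an orthogonal projection of rank $2k+2$.

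The Gram matrix of the $2k+2$ vectors $w_c^{-1/2}\varphi_c$ has the same nonzero eigenvalues as $\Pi$, so it is the identity. Thus $\varphi$ is a signing. Finally $T^*$ is isometric to $(1-\Pi)\Z^S$, whose dual lattice is $T(\Gamma_F,\varphi)$.
\end{proof}

\subsection{The Milnor fibre of $F$}

The Milnor fibre of $F$ is $U=\{F=1\}\subset\C^3$. Its monodromy is $h(x,u,v)=(\zeta^{2k}x,\zeta u,\zeta v)$, where $\zeta=e^{2\pi i/d}$. Let $\Lambda_U$ be the kernel of $h+1$ on $H_2(U)$. It is torsion free, since $U$ is a smooth affine surface.

\begin{proposition}\label{homogeneous}
We have $\Lambda_U\cong T(12k)$.
\end{proposition}
\begin{proof}
Removing from $U$ the three points with $u=v=0$ does not change $H_2$. On the remaining set $U^\circ$ the group $\langle h\rangle$ acts freely, with quotient $\Sigma\setminus C$. The quotient by $\langle h^2\rangle$ is a covering $q:U^\circ\to X^\circ$ of degree $3k$, where $X^\circ\subset W$ is the complement of the fixed set of the involution $\tau:y\mapsto-y$. The map $h$ induces $\tau$. We also view $X^\circ$ as an open subset of $X$.

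With rational coefficients, $q_*$ identifies $\Lambda_U\otimes\Q$ with the anti-invariant part of $H_2(X^\circ)=H^2_c(X^\circ)$. This is the anti-invariant part of $H^2(W)$, because $\tau$ is trivial on $W\setminus X^\circ$. Now $H^2(W,\Q)$ is the orthogonal sum of $T\otimes\Q$ and of the plane spanned by the section and a fibre. That plane is the whole invariant part, as $W/\tau$ is a $\PP^1$-bundle over $\PP^1$. We obtain an isomorphism
$$\theta=\frac1d\,q_*:\Lambda_U\otimes\Q\to T\otimes\Q\ ,\qquad\theta(z)\cdot\theta(z')=\frac{3k}{d^2}\,z\cdot z'=\frac{z\cdot z'}{12k}\enspace.$$
We have to show that $\theta(\Lambda_U)=T$.

Let $\tilde D_s$ be a lift of the disc $D_s$ to $U^\circ$. The sphere of $W$ lying over $D_s$ pulls back under $q$ to the locally finite cycle $\pm\sum_{i=0}^{d-1}(-1)^ih^i\tilde D_s$. For $z\in\Lambda_U$ we get $\theta(z)\cdot E_s=\pm z\cdot\tilde D_s\in\Z$. By Lemma \ref{generation}, $\theta(z)\in T$.

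For the converse, let $B$ be the complement of the cusps in $\PP^1$. Let $U_B$ be the part of $U^\circ$ over $B$, and let $X_B$ be the part of $X$ over $B$ with the zero section removed. Both are fibre bundles over $B$ whose fibres are open curves. So
$$H_2(U_B)=H_1(B,\mathcal H_U)\ ,\qquad H_2(X_B)=H_1(B,\mathcal H_X)\enspace,$$
where $\mathcal H_U$ and $\mathcal H_X$ are the local systems formed by the groups $H_1$ of the fibres. The argument used for $\theta$, applied to a fibre, shows that $q_*:\mathcal H_U\to\mathcal H_X$ is injective on $\mathcal H_U^-=\ker(h+1)$.

In a fibre of $\Sigma\setminus C$, take a simple loop around two of the roots. Since $F$ has winding number $2$ along it, its inverse image in $U_B$ consists of two circles $\ell$ and $h\ell$. We have $q_*\ell=3k\,a$, where $a$ is the corresponding vanishing cycle. Hence $\ell-h\ell\in\mathcal H_U^-$ has image $da$. Such classes $a$ generate $\mathcal H_X$, so there is a morphism of local systems $\iota:\mathcal H_X\to\mathcal H_U^-$ with $q_*\iota=d$.

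An element of $T$ is orthogonal to all components of $X\setminus X_B$, so it comes from a class $t\in H_2(X_B)$. It is then the image under $\theta$ of the class of $\iota(t)$ in $\Lambda_U$.
\end{proof}

\subsection{The Milnor fibre of $F+v^{d+1}$}

We compare the two Milnor fibres by the method of Iomdin and L\^e, in the form given by Siersma \cite{Si}.

\begin{proposition}\label{yomdin}
We have $\Lambda(F+v^{d+1})\cong\Lambda_U$.
\end{proposition}
\begin{proof}
The map $(v,F):(\C^3,0)\to(\C^2,0)$ defines an isolated complete intersection singularity. We take a good representative of it, over a bidisc in which $|v|\le\eta$ with $\eta$ small. By homogeneity, its discriminant is the union of the curves $F=\kappa v^d$, where $\kappa$ runs over the critical values of $p$. For $0\le t\le1$ and $0<|\delta|\ll\eta$, let $M_{t,\delta}$ be the surface $F+tv^{d+1}=\delta$ in this representative. Then $M_{0,\delta}$ and $M=M_{1,\delta}$ are Milnor fibres of $F$ and of $F+v^{d+1}$ (see \cite{Le,Si}).

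The critical values of $v$ on $M_{t,\delta}$ are the roots of $(\kappa+tv)v^d=\delta$. For $\kappa\ne0$ they are simple and of size $O(|\delta|^{1/d})$. For $\kappa=0$ they have size at least $|\delta|^{1/(d+1)}$. Choose $r$ between these two ranges. By Ehresmann's theorem, the surfaces $M_{t,\delta}\cap\{|v|\le r\}$ form a locally trivial family in $t$ and $\arg\delta$. Hence $M'=M\cap\{|v|\le r\}$ has the same homology, intersection form and monodromy as $U$.

The critical points of $v$ on $M\setminus M'$ lie over the $d+1$ roots $v_j$ of $v^{d+1}=\delta$. In the coordinates $x'=x/v^{2k}$ and $u'=u/v$, the surface $M$ has equation $p(x',u')=\delta v^{-d}-v$, and these critical points are the $(P_c,v_j)$. Join the $v_j$ radially to the circle $|v|=r$. We get $H_3(M,M')=0$ and
$$H_2(M,M')=\bigoplus_{j,c}H_1(M_{c,j})\enspace,$$
where $M_{c,j}$ is the Milnor fibre of $p$ at $P_c$ over a small positive multiple of $v_j$.

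When $\delta$ turns $d+1$ times, each $v_j$ turns once. So $h^{d+1}$ acts on each summand as the monodromy of the plane curve singularity $A_{w_c-1}$. The eigenvalues of the latter are the $-\omega$ with $\omega^{w_c}=1$ and $\omega\ne1$, none of which is $-1$. As $d+1$ is odd, $h+1$ is injective on the free group $H_2(M,M')$. We conclude by the exact sequence $0\to H_2(M')\to H_2(M)\to H_2(M,M')$.
\end{proof}

\section{Dessins determined by their lattices}\label{torelli}

A \emph{bigon} of a cubic map is a face with two vertices. To insert a bigon in an edge is to add two vertices on it and to double the segment between them. If $\Theta$ is a simplicial triangulation of the sphere, we denote by $\Gamma(\Theta,\rho)$ the cubic map obtained from the dual graph of $\Theta$ by inserting a chain of $2\rho$ bigons in each edge. We say that $\Theta$ is \emph{flag} if each of its $3$-cycles bounds a triangle.

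\begin{theorem}\label{thm:torelli}
Let $\Theta$ be a flag triangulation of the sphere with $N>4$ triangles, let $\rho\ge(15N)^2$ and put $\Gamma=\Gamma(\Theta,\rho)$. Let $\Gamma'$ be a cubic map with as many vertices and as many bigons as $\Gamma$. If $T(\Gamma,\varphi)\cong T(\Gamma',\varphi')$ for some signings $\varphi$ and $\varphi'$, then a homeomorphism of the sphere carries $\Gamma$ to $\Gamma'$.
\end{theorem}

The proof occupies this section. The \emph{norm} of a vector $z$ is $z\cdot z$. We shall read the edges of $\Theta$ from the vectors of norm $4$, and its triangles from those of norm $6$.

\subsection{Vectors of norm $4$}

We study $T'=T(\Gamma',\varphi')$; the discussion applies in particular to $\Gamma'=\Gamma$. Two bigons with a common vertex would form a whole graph with two vertices. So the bigons are disjoint and exactly $N$ vertices, which we call \emph{principal}, lie on no bigon. Thus $\Gamma'$ is obtained by inserting chains of bigons in the $3N/2$ edges of a cubic map $\Gamma'_0$ with $N$ vertices. We order the faces of $\Gamma'_0$ arbitrarily.

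For a bigon $\beta$ with vertices $s,s'$, let $e_\beta=\pm e_s\pm e_{s'}$ be orthogonal to $\varphi'_\beta$. Then $T'$ is the kernel of the map
$$\partial:\bigoplus_{s\textrm{ principal}}\Z e_s\ \oplus\ \bigoplus_\beta\Z e_\beta\longrightarrow\bigoplus_c\Z[c]\ ,\qquad\partial z=\sum_c(z\cdot\varphi'_c)[c]\enspace,$$
where $c$ runs over the faces of $\Gamma'_0$. The basis on the left is orthogonal, with $e_s$ of norm $1$ and $e_\beta$ of norm $2$.

Let $c<c'$ be the faces adjacent to $\beta$. The vectors $\varphi'_c$ and $\varphi'_{c'}$ are orthogonal to $\varphi'_\beta$, so both restrict to $\pm e_\beta$ on $\{s,s'\}$. We fix the sign of $e_\beta$ so that
$$\partial e_\beta=2([c]+\varepsilon[c'])\ ,\qquad\varepsilon=\pm1\enspace,$$
and we call $(c,c',\varepsilon)$ the \emph{type} of $\beta$. At most $3N$ types occur. If exactly $3N$ occur, then no two faces of $\Gamma'_0$ share two edges, so $\Gamma'_0$ is dual to a simplicial triangulation. A type with $n$ bigons gives $n(n-1)$ vectors $e_\beta-e_{\beta'}$ of norm $4$ in $T'$, which we call its \emph{differences}.

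Form the graph whose vertices are the vectors of norm $4$ of $T'$, two of them being joined if they are not orthogonal. Call a connected component \emph{large} if it has more than $(14N+1)^4$ elements.

\begin{lemma}\label{large}
The number of large components is at most the number of types which occur. If $\Gamma'_0$ is dual to a simplicial triangulation, the large components are the sets of differences of the types with $n(n-1)>(14N+1)^4$.
\end{lemma}
\begin{proof}
The principal vertices and the types with $n\le2$ account for at most $7N$ basis vectors. A vector of norm $4$ is a signed sum of at most four basis vectors, so at most $(14N+1)^4$ such vectors involve only these. A large component therefore contains a vector $z$ with a nonzero coordinate in some type with $n\ge3$. Since $z$ has at most two nonzero bigon coordinates, it is not orthogonal to all the differences of that type. These form a connected set, so they all belong to the component. This proves the first assertion.

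Assume now that $\Gamma'_0$ is dual to a simplicial triangulation, and let $z\in T'$ have norm $4$. If $z$ has two nonzero bigon coordinates, then $\partial z=0$ shows that $z$ is a difference. If it has exactly one, then $z=\pm e_\beta\pm e_s\pm e_{s'}$. Reducing $\partial z=0$ modulo $2$, we find that $s$ and $s'$ lie on the same three faces, which is impossible. If it has none, then $z$ is orthogonal to all differences. The second assertion follows.
\end{proof}

Consider an edge of $\Theta$, with ends $c$ and $c'$, and let $n_\pm$ be the number of bigons of $\Gamma$ of type $(c,c',\pm1)$. The faces $c$ and $c'$ have two principal vertices in common. So the relation $\varphi_c\cdot\varphi_{c'}=0$ reads
$$\pm1\pm1+2(n_+-n_-)=0\enspace.$$
As $n_++n_-=2\rho$, we get $n_+=n_-=\rho$. Since $\rho(\rho-1)>(14N+1)^4$, the lattice $T(\Gamma,\varphi)$ has exactly $3N$ large components, each with $\rho(\rho-1)$ elements.

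The same then holds for $T'$. By the first assertion of Lemma \ref{large}, $\Gamma'_0$ is dual to a simplicial triangulation $\Theta'$ with $N$ triangles. By the second, every type has exactly $\rho$ bigons. Thus $\Gamma'=\Gamma(\Theta',\rho)$, and the given isometry induces a bijection between the types of $\Gamma$ and those of $\Gamma'$. On both sides, a type is an edge of the triangulation together with a sign.

\subsection{Vectors of norm $6$}

Call three distinct types \emph{linked} if some lattice vector of norm $6$ is orthogonal to none of the three corresponding components. Our bijection preserves this relation.

Such a vector has a nonzero coordinate in each of the three types, so it has the form $\pm e_\beta\pm e_{\beta'}\pm e_{\beta''}$. Reducing $\partial z=0$ modulo $4$ shows that the three edges form a $3$-cycle. Conversely, take a $3$-cycle and arbitrary signs on two of its edges. The identity
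$$([c]+\varepsilon[c'])-\varepsilon([c']+\varepsilon'[c''])=[c]-\varepsilon\varepsilon'[c'']$$
provides a sign on the third edge for which the three types are linked.

Call two distinct types \emph{neighbours} if they belong to a linked triple. By the above, this means that their edges are two sides of a $3$-cycle. In particular the two types on one edge have the same neighbours.

In $\Theta$, types on different edges never have the same neighbours. Indeed, let $cc'c_1$ and $cc'c_2$ be the triangles containing an edge $cc'$. Its neighbouring edges form the quadrilateral $cc_1c'c_2$, so another edge with the same neighbours would be $c_1c_2$. As $\Theta$ is flag, it would then be a tetrahedron, contrary to $N>4$.

The classes of types with the same neighbours thus have two elements in $\Theta$, hence also in $\Theta'$, and they correspond to the edges. We obtain a bijection between the edges of $\Theta$ and of $\Theta'$ which matches their $3$-cycles. Since $\Theta$ has exactly $N$ of these, the $3$-cycles of $\Theta'$ are its $N$ triangles. The dual graphs of $\Theta$ and $\Theta'$ are therefore isomorphic. They are $3$-connected, so by Whitney's theorem \cite{Wh} the isomorphism extends to a homeomorphism of the sphere. This proves Theorem \ref{thm:torelli}.\qed

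\section{The singularity attached to an algebraic number}\label{explicit}

We use freely the correspondence between Belyi maps and dessins (see \cite{Sc}). In particular, if a homeomorphism of the sphere carries the dessin of $J$ to that of $J'$, then $J'\sim J$ or $J'\sim\bar J$, where $\bar J$ is obtained by conjugating the coefficients.

\subsection{Inserting bigons over $\Q$}

Let $\rho\ge1$. Consider the dessin which starts at a black vertex of valency one, runs through a chain of $\rho$ bigons and stops at a white vertex of valency one. White vertices of valency two are understood in the middle of the other edges. Let $\psi_\rho$ be its Belyi map. We normalise it so that the two ends are at $0$ and $1$ and the pole of the outer face, which has order $4\rho+1$, is at $\infty$. Then $\psi_\rho$ fixes $0$, $1$ and $\infty$.

\begin{lemma}\label{psi}
We have $\psi_\rho\in\Q(t)$.
\end{lemma}
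\begin{proof}
A conjugate of $\psi_\rho$ has the same ramification indices and the same normalisation, so it is enough to show that these indices determine the dessin. There are $2\rho$ trivalent vertices, two ends of different colours, and $\rho$ faces with two black corners.

Consider such a face. If both corners were at the same vertex, this vertex would carry a loop and the white end, and would form a whole component. If one corner were at the black end, the other would be at a second black end. So the face is a bigon with two distinct trivalent vertices. By connectedness these $\rho$ bigons are disjoint, hence they contain all the trivalent vertices. Each has two outgoing edges, so they form a single chain between the two ends.
\end{proof}

Any arc from $0$ to $1$ in $\C$ is isotopic to $[0,1]$. Hence, if the dessin of a Belyi map $J_0$ is the dual graph of a triangulation $\Theta$, the dessin of $\psi_\rho\circ J_0$ is $\Gamma(\Theta,\rho)$.

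\subsection{The polynomial $f_\alpha$}

\subsubsection{}
Fix a Galois orbit in $\Qb\setminus\Q$. All the choices below are made once for the whole orbit. For $\alpha$ in it, put
$$g_\alpha(t)=\int_0^tz^3(z-1)^2(z-\alpha)\,dz\enspace.$$
Belyi's algorithm (see \cite{Sc}) gives a nonconstant $P\in\Q[t]$ such that all finite critical values of $b_\alpha=P\circ g_\alpha$ lie in $\{0,1\}$. Let $n\geq7$ be the degree of $b_\alpha$.

The inverse image of $\PP^1(\R)$ under $b_\alpha$ cuts the sphere into $2n$ embedded triangles. The barycentric subdivision $\Theta_\alpha$ of this cell decomposition is the order complex of its poset of cells. So it is a flag simplicial triangulation, with $N=12n$ triangles. It is cut out by the inverse image of $\PP^1(\R)$ under $\lambda\circ b_\alpha$, and its dual graph is the dessin of $\lambda\circ\lambda\circ b_\alpha$. We take $\rho=(15N)^2$ and set
$$J_\alpha=\psi_\rho\circ\lambda\circ\lambda\circ P\circ g_\alpha\enspace.$$
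This is a Belyi map with dessin $\Gamma(\Theta_\alpha,\rho)$. It has degree $12k$, where $k=3n(6\rho+1)$. By Lemma \ref{psi} it is defined over $\Q(\alpha)$, and $J_\alpha^\sigma=J_{\sigma(\alpha)}$.

The next lemma adapts Lenstra's proof that $\Gal(\Qb/\Q)$ acts faithfully on plane trees, presented in \cite{Sc}.

\begin{lemma}\label{lenstra}
If $\alpha$ and $\alpha'$ are conjugate and $J_{\alpha'}\sim J_\alpha$, then $\alpha'=\alpha$.
\end{lemma}
\begin{proof}
Write $J_{\alpha'}=J_\alpha\circ A$ with $A\in\Aut(\PP^1)$. A pole of $J_\alpha$ has order $2$, $6(4\rho+1)$ or $4e(4\rho+1)$, where $e$ is a ramification index of $b_\alpha$. We have $e=n$ only at $\infty$, because $b_\alpha$ has at least three finite critical points. So $\infty$ is the only pole of maximal order, and $A$ is affine.

Near $\infty$ we can write $\psi_\rho\circ\lambda\circ\lambda\circ P=\phi^l$, with $\phi(z)=\kappa z+O(1)$ and $\kappa\ne0$. Then $\phi\circ g_{\alpha'}=\omega\cdot\phi\circ g_\alpha\circ A$ for a root of unity $\omega$. The polynomial $g_{\alpha'}-\omega\,g_\alpha\circ A$ is therefore bounded, hence constant. Comparing the zeros of order $3$, $2$ and $1$ of the derivatives, we get $A(0)=0$, $A(1)=1$ and $A(\alpha')=\alpha$.
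\end{proof}

\subsubsection{}
Choose $t_0\in\Q$ which is not a pole of $J_\alpha$, and put $t=t_0+v/u$. The zeros of $J_\alpha$ are triple and those of $J_\alpha-1$ are double. So there are coprime binary forms $A_0,B_0$ over $\Q(\alpha)$, of degrees $4k$ and $6k$, and $\kappa\in\Q(\alpha)^\times$, such that
$$\frac{J_\alpha}{J_\alpha-1}=-\frac{4\kappa A_0^3}{27B_0^2}\enspace.$$
With $a=\kappa A_0$ and $b=\kappa B_0$ we have $J_\alpha=4a^3/(4a^3+27b^2)$. We define
$$F_\alpha=x^3+ax+b\ ,\qquad f_\alpha=F_\alpha+v^{6k+1}\enspace.$$
We do this for one $\alpha$ in the orbit and transport the result by conjugation, so that $f_\alpha^\sigma=f_{\sigma(\alpha)}$.

The cubic $F_\alpha$ never has a triple root, since $a$ and $b$ are coprime. The zeros of its discriminant are the poles of $J_\alpha$, and they have even order. Its roots thus have no monodromy on $\PP^1$, and they are forms of degree $2k$. The dessin has $4k$ vertices and $6k$ edges, so there are $2k+2$ poles. Therefore $F_\alpha$ is extremal, with $J_{F_\alpha}\sim J_\alpha$. By Lemma \ref{mu}, $f_\alpha$ has an isolated singularity.

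\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F'$ be an extremal polynomial with the same widths as $F_\alpha$, and suppose that $\Lambda(F'+v^{d+1})$ and $\Lambda(f_\alpha)$ are isometric up to sign. By Theorem \ref{thm:lattice} both lattices are positive definite, and $T(\Gamma_{F'},\varphi')\cong T(\Gamma_{F_\alpha},\varphi)$ for suitable signings. Theorem \ref{thm:torelli} then gives
\begin{equation}\label{final}
J_{F'}\sim J_{\alpha_0}\quad\textrm{for some }\alpha_0\in\{\alpha,\bar\alpha\}\enspace.
\end{equation}

Let $\VV$ be a germ defined over $K$ with the topological type of $f_\alpha$. We apply \eqref{final} to the polynomial $F'$ provided by Theorem \ref{thm:reduction}. For $\sigma\in\Aut(\C/K)$ we get $J_{\sigma(\alpha_0)}\sim J_{F'}^\sigma\sim J_{F'}\sim J_{\alpha_0}$, so $\sigma(\alpha_0)=\alpha_0$ by Lemma \ref{lenstra}. The fixed field of $\Aut(\C/K)$ is $K$, hence $\alpha_0\in K$. This proves (i).

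If $f_{\alpha'}$ has the topological type of $f_\alpha$, Lemma \ref{invariance} allows us to apply \eqref{final} to $F'=F_{\alpha'}$, and Lemma \ref{lenstra} gives $\alpha'=\alpha_0$. Conversely, complex conjugation carries $V(f_\alpha)$ to $V(f_{\bar\alpha})$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
If $K\supseteq\Qb$, every analytic germ has the topological type of a germ defined over $K$, by \cite{Ro}. Otherwise $K\cap\Qb$ and its complex conjugate are proper subfields of $\Qb$. A field is not the union of two proper subfields, so some $\alpha\in\Qb$ satisfies $\alpha\notin K$ and $\bar\alpha\notin K$. We conclude by Theorem \ref{main} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{faithful}]
The sets $\{\alpha:\sigma(\alpha)=\alpha\}$ and $\{\alpha:\sigma(\alpha)=\bar\alpha\}$ are proper subfields of $\Qb$. Choose $\alpha$ outside both. By Theorem \ref{main} (ii), $f_\alpha$ and $f_\alpha^\sigma=f_{\sigma(\alpha)}$ have different topological types.
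\end{proof}

\end{document}
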